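# Chaotic Properties of the Dilute Three Dimensional Random Lorentz Gas: The Lyapunov Spectrum to Second Order in the Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both positive Lyapunov exponents of a particle moving among randomly placed, non-overlapping hard spheres through second order in the density $n$, and we prove a bound on the remainder. The coefficients of $n^2\ln n$ are obtained in closed form, and those of $n^2$ as convergent integrals over the motion between two spheres. The calculation rests on an exact identity: averaging over the azimuthal collision angles reduces the matrix problem for the largest exponent to a scalar one. We then show that correlations involving three or more scatterers do not contribute at this order, even when the limit of infinite time is taken at fixed density. In particular, this proves the first order formulas previously obtained by kinetic theory.

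## I. Introduction

In the random Lorentz gas a point particle with speed $v$ is reflected by fixed spheres of radius $a$ and number density $n$, placed at random without overlap. In three dimensions there are two positive Lyapunov exponents, $\lambda_{\max}$ and $\lambda_{\min}$, and the negative ones are their opposites. As is customary, we call $h_{KS}=\lambda_{\max}+\lambda_{\min}$ the Kolmogorov-Sinai entropy. Put
$$\epsilon=\pi na^3,\qquad \ell=-\ln\epsilon-\gamma ,$$
where $\gamma$ is Euler's constant. Krylov conjectured the leading logarithmic behavior of the exponents, and Chernov established it for the entropy of periodic arrays [1]. For the random gas, van Beijeren, Latz and Dorfman [2] treated successive collisions as independent and found
$$\lambda_{\max}\simeq\frac va\,\epsilon\,(\ell+2\ln2-\tfrac12),\qquad \lambda_{\min}\simeq\frac va\,\epsilon\,(\ell+\tfrac12).\tag{1}$$

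This result has been extended in two directions. De Wijn and van Beijeren [3] found the whole spectrum in any dimension, to the same order and under the same assumption. Kruis, Panja and van Beijeren [4] found the second order terms for the single positive exponent of the two dimensional gas, supporting their calculation by power counting. To our knowledge the second order terms in three dimensions have not been obtained, and Eq. (1) has not been proved.

The rigorous kinetic theory of the model [5] covers a bounded number of collisions. For Poisson distributed spheres, Lutsko and Tóth [6] reach almost $\epsilon^{-2}$ collisions. A Lyapunov exponent, however, requires infinitely many collisions at fixed density. This is a real obstacle, since arbitrarily small perturbations of a matrix product can close the gap between two exponents [7]. Such a gap has been proved for certain open billiards whose scatterers have coplanar centers [8].

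We work in the infinite system and do not assume ergodicity. By $\lambda_{\max}$ and $\lambda_{\min}$ we mean the equilibrium averages of the infinite time exponents. We shall prove that there is a $\kappa>0$ such that, as $\epsilon\to0$,
$$\frac av\lambda_{\max}=\epsilon\,(\ell+2\ln2-\tfrac12)+\epsilon^2\Big[\Big(\frac{28}3-\pi-\frac{512}{45\pi}\Big)\ell+B_1\Big]+O(\epsilon^{2+\kappa}),\tag{2}$$
$$\frac av\lambda_{\min}=\epsilon\,(\ell+\tfrac12)+\epsilon^2\Big[\Big(4+\pi-\frac{512}{45\pi}\Big)\ell+B_2-B_1\Big]+O(\epsilon^{2+\kappa}).\tag{3}$$
The constants $B_1$ and $B_2$ are given by Eqs. (20) and (22).

The paper is organized as follows. In Section II we describe the ensemble and the tangent dynamics, and derive the identity for azimuthal averages. In Section III we evaluate the contribution of two scatterers, which gives Eqs. (2) and (3). The next three sections prove that nothing else contributes. Section IV describes long collision sequences, Section V reduces their growth rate to the two-scatterer expression, and Section VI takes the limit of infinite time. We close in Section VII with a discussion. Two appendices contain geometric and probabilistic estimates.

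## II. Velocity Deviations and the Radius of Curvature Matrix

We set $a=v=1$ and $L=\ln(1/\epsilon)$. The letter $C$ denotes constants independent of $\epsilon$. A quantity is called *negligible* if it is $O(\epsilon^{1+\kappa})$ for some $\kappa>0$.

### A. The equilibrium ensemble

The centers form a hard sphere gas of small activity $z=n+O(n^2)$. We use two standard properties of this gas [9].

First, suppose we condition on the positions of some centers and on the absence of others from some region. The remaining centers then form a hard sphere gas of activity $z$ in the space left to them. Their $j$-point densities are at most $z^j$, and their density at an allowed point is at least $z(1-Cz)$.

Second, the probability $V(E)$ that a bounded set $E$ contains no center satisfies
$$\ln V(E)=-n|E|-\tfrac12n^2\,\Pi(E)+O(n^3|E|),\tag{4}$$
uniformly in $E$. Here $\Pi(E)$ is the volume of $\{(x,y)\in E^2:|x-y|<2\}$. Eq. (4) collects the first two terms of the Mayer series, whose $j$-th term is bounded by $z|E|(Cz)^{j-1}$.

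Angular brackets denote the equilibrium average over collisions. In this ensemble there is a sphere at the origin, the incoming velocity is uniform on the unit sphere, and the impact parameter is uniform on the unit disk. The sequence of collisions, each viewed from the sphere being hit, is stationary. The mean free path is exactly $1/\nu$, where [10]
$$\nu=\epsilon/(1-4\epsilon/3).\tag{5}$$
A uniform impact parameter corresponds to an isotropic outgoing velocity.

Consider a geometrically possible path that starts with a given collision and meets $j$ new spheres. The probability density of their centers is
$$z^{j+1}V(E)/n.\tag{6}$$
The set $E$ is the union of the cylinders of radius 1 around the flights and the balls of radius 2 around the $j+1$ centers. A new center can be specified by the length $\tau$ of the flight that first reaches its sphere and by the impact parameter $b$. The volume element is then $d\tau\,d^2b$.

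### B. The tangent dynamics

Flight $j$ has length $\tau_j$ and ends in collision $j$, at the point $x_j$. The velocity afterwards is $v_j$. We refer transverse vectors to an orthonormal frame that is reflected along with the velocity at every collision. Let $b_j$ be the transverse part of the collision normal, and let $c_j=(1-|b_j|^2)^{1/2}$.

The transverse deviations of position and velocity just after collision $j$ obey [2,10]
$$q_j=q_{j-1}+\tau_jp_{j-1},\qquad p_j=p_{j-1}+K_jq_j,\qquad K_j=2c_j\mathbf 1+\frac2{c_j}b_jb_j^{\,t}.$$
The eigenvalues of $K_j$ are $2c_j$ and $2/c_j$. We write $S_j=K_j^{-1}$.

For a pencil that is parallel before collision $i$, define $p_j=M_{i,j}q_i$ and $q_j=R_jp_j$. The matrix $R_j$ is the radius of curvature matrix. We have $M_{i,i}=K_i$, $R_i=S_i$, and
$$R_j^{-1}=K_j+(\tau_j+R_{j-1})^{-1},\qquad M_{i,j}=A_jM_{i,j-1},\qquad A_j=K_j(\tau_j+R_{j-1}+S_j).\tag{7}$$
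It follows that $0<R_j\le S_j$ and $\det M_{i,j}\ge4$, and that
$$\|A_j^{-1}\|\le\min\Big(\frac1{c_j^2},\frac1{2c_j\tau_j}\Big),\qquad \|A_j\|\le1+\frac{2\tau_j+1/c_{j-1}}{c_j}.\tag{8}$$

A general deviation $(q,p)$ entering collision $i$ gives $p_j=M_{i,j}(q+R'p)$. Here $R'$ is the radius of curvature matrix of the time reversed pencil that is parallel beyond collision $j$, so $0<R'\le S_i$. Hence, for $h<i\le j$,
$$M_{h,j}=M_{i,j}\,(\tau_i+R_{i-1}+R')\,M_{h,i-1}.\tag{9}$$

Since the monodromy matrix from $i$ to $j$ is symplectic, it equals
$$\begin{pmatrix}1&R_j\\0&1\end{pmatrix}\begin{pmatrix}0&-(M_{i,j}^{\,t})^{-1}\\M_{i,j}&0\end{pmatrix}\begin{pmatrix}1&R'\\0&1\end{pmatrix}.$$
The outer factors do not affect exponential growth. Also $\|M_{i,j}^{-1}\|\le\|R_j\|$, because $|q|$ increases along the pencil. The positive exponents are therefore the growth rates of the singular values $s_1\ge s_2$ of $M_{i,j}$.

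Define
$$\Phi_1(M)=\ln\frac{s_1+s_2}2,\qquad\Phi_2(M)=\ln\det M.$$
By the subadditive ergodic theorem,
$$\lambda_{\max}=\nu\Lambda_1,\qquad h_{KS}=\nu\Lambda_2,\qquad\Lambda_m=\lim_{j\to\infty}\frac1j\langle\Phi_m(M_{0,j})\rangle.\tag{10}$$

We treat $m=1,2$ together and often omit the index. The increments $\Delta_{i,j}=\Phi(M_{i,j})-\Phi(M_{i,j-1})$ satisfy, by Eq. (8),
$$|\Delta_{i,j}|\le C\,[1+\ln(1+\tau_j)-\ln(c_{j-1}c_j)].\tag{11}$$
The density of $c_j$ is $2c$, and that of $\tau_j$ is at most $C\epsilon e^{-\epsilon\tau/2}$. Discarding an event of negligible probability therefore changes $\langle\Delta_{i,j}\rangle$ by a negligible amount.

### C. Averages over azimuthal angles

A *pivot* at a flight rotates the entire later part of the path about the line of that flight, as in polymer theory [11]. Up to a final rotation, it changes $M$ by inserting a rotation of both $q$ and $p$ at that flight. An overbar will denote the average over independent uniform pivots at a specified set of flights.

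Identify the transverse plane with the complex numbers and write $M\xi=\alpha\xi+\beta\xi^*$. Then $\det M=|\alpha|^2-|\beta|^2>0$ and $s_{1,2}=|\alpha|\pm|\beta|$. Thus $\Phi_1(M)=\ln|\alpha|$. By Jensen's formula this is also the mean of $\ln|M\xi|$ over unit vectors $\xi$.

In the coordinates $(\xi,\xi^*)$ a rotation through $\theta_l$ is $e^{i\theta_l}\mathrm{diag}(1,\zeta_l)$, with $\zeta_l=e^{-2i\theta_l}$. After the pivots we therefore have $|\alpha|=|F(\zeta_1,\zeta_2,\dots)|$, where $F$ is a polynomial of degree at most one in each variable.

By Eq. (7), $\det M>0$ for *any* positive definite matrices $K_l$. So $F$ has no zeros on the torus $|\zeta_l|=1$. This remains true while we deform each $K_l$ linearly into the unit matrix, and at the end of this deformation $F$ is a positive constant.

Write $F=F_0+\zeta_1F_1$. On the torus $|F_0|\ne|F_1|$ throughout the deformation, so $|F_0|>|F_1|$ by continuity. The mean of $\ln|F|$ over $\zeta_1$ is then $\ln|F_0|$. The polynomial $F_0$ has the same properties as $F$, and induction gives
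$$\overline{\Phi_1(M)}=\ln|F(0,\dots,0)|.\tag{12}$$
This extends to Eq. (7) the formula of Herman and of Avila and Bochi for products of $2\times2$ matrices [12]. The use of the variables $\zeta_l$ goes back to Herman. We need two consequences.

(i) Suppose that all flights are pivoted. Setting every $\zeta_l=0$ replaces $K_l$ by $\alpha(K_l)=\frac12\mathrm{Tr}K_l$. *Thus $\overline{\Phi_1(M)}$ is exactly the logarithm of the solution $M$ of the scalar version of Eq. (7), with $K_l$ replaced by $c_l+1/c_l$.*

(ii) Suppose that flight $i$ is among those pivoted, and that $u=(1/c_{i-1}+1/c_i)/\tau_i\le\frac12$. Then
$$\overline{\Phi_m(M_{h,j})}=\overline{\Phi_m(M_{i,j})}+\overline{\Phi_m(M_{h,i-1})}+m\ln\tau_i+O(u).\tag{13}$$
For $m=2$ this is immediate from Eq. (9). For $m=1$, put $M'=M_{i,j}$ and $M=M_{h,i-1}$, and average over the pivot at flight $i$ first. Then
$$F_0=\tau_i\,\alpha(M')\alpha(M)+\alpha(M')\alpha(R_{i-1}M)+\alpha(M'R')\alpha(M).$$
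We have $|\alpha(R_{i-1}M)|\le\|R_{i-1}\|\|M\|\le|\alpha(M)|/c_{i-1}$, and the last term is bounded in the same way. Averaging over the other pivots gives Eq. (13).

## III. The Contribution of Two Scatterers

Consider a flight of length $\tau$. Let $b$ and $b'$ be the parts of the collision normals at its beginning and end that are perpendicular to it. The two spheres do not overlap if
$$(\tau+c+c')^2+|b-b'|^2\ge4.\tag{14}$$
We denote the indicator of this condition by $\chi$.

Remove all other spheres and follow the trajectory backwards until it escapes. Let $i$ be the earliest collision so obtained, and let $j$ be the collision ending the given flight. We define $\Delta^*(\tau,b,b')=\Delta_{i,j}$. In Sections IV to VI we prove that
$$\Lambda_m-\langle\Delta^*_m\rangle\ \text{ is negligible.}\tag{15}$$
Here we calculate $\langle\Delta^*_m\rangle$.

Let $\langle\cdot\rangle_0$ be the average over independent uniform $b$ and $b'$. By Eqs. (4) and (6), the density of $(\tau,b,b')$ with respect to $d\tau$ and this average is
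$$w=\epsilon\chi\,e^{-\epsilon\tau+O(\epsilon+\epsilon^2\tau)}.$$
For $\tau>6$ the two balls in $E$ are more than 2 apart. Each of $|E|$ and $\Pi(E)$ is then a multiple of $\tau$ plus end terms that depend only on $c$ and $c'$. Hence
$$w=\epsilon\,w_0(c,c')\,e^{-\mu\tau+O(\epsilon^3\tau)}\qquad(\tau>6),\tag{16}$$
with $w_0=1+O(\epsilon)$ and a constant $\mu=\epsilon+O(\epsilon^2)$.

We write $\Delta^*_m=\Phi_m(K')+m\ln\tau+\Psi_m$ and take the three terms in turn.

By stationarity $b'$ is exactly uniform. The first term therefore has mean $\varphi_m$, where
$$\varphi_1=\int_0^12c\ln(c+1/c)\,dc=2\ln2-\tfrac12,\qquad\varphi_2=2\ln2.$$

For the second term we need $G=\int_0^\infty\langle1-\chi\rangle_0\,d\tau$. The quantity $(c+c')^2+|b-b'|^2$ is the squared distance between the two unit normals, so it is at most 4. Eq. (14) then gives $G=\langle(4-|b-b'|^2)^{1/2}\rangle_0-\frac43$. Setting $|b-b'|=2\cos\theta$ and using the area of overlap of two unit disks, we find
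$$G=\frac{32}\pi\int_0^{\pi/2}\sin^2\theta\cos\theta\,(\theta-\sin\theta\cos\theta)\,d\theta-\frac43=4-\frac{512}{45\pi}.$$

The density of $\tau$ has the form $H\mu e^{-\mu\tau}-\epsilon\langle1-\chi\rangle_0$, with $H$ a constant. The error in this form has integral $O(\epsilon^2)$ and first moment $O(\epsilon)$. Normalization gives $H=1+\epsilon G+O(\epsilon^2)$, and $\langle\tau\rangle=1/\nu$ gives $\mu=\nu H[1+O(\epsilon^2)]$. Consequently
$$\langle\ln\tau\rangle=\ell+\epsilon\Big[G\ell-G-\frac43-\int_0^2\langle1-\chi\rangle_0\ln\tau\,d\tau\Big]+O(\epsilon^2L).\tag{17}$$

For the third term, suppose first that the backward trajectory escapes at once. Then $M=K'(\tau+S+S')K$, and by (i) of Section II C,
$$\overline{\Psi_1}=\ln\Big[1+\frac1\tau\Big(\frac c{1+c^2}+\frac{c'}{1+c'^2}\Big)\Big],\qquad\Psi_2=\ln\det\Big[1+\frac{S+S'}\tau\Big].\tag{18}$$
The backward direction is isotropic. An earlier collision therefore has probability $O(\tau^{-2})$, and by Eq. (11) it contributes $O(\tau^{-2}\ln\tau)$ for large $\tau$.

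Now $|\ln(1+x)-x|\le x^{3/2}$ for $x\ge0$, and $\langle c^{-3/2}\rangle_0$ is finite. We obtain $\langle\chi\Psi_m\rangle_0=\sigma_m/\tau+O(\tau^{-3/2})$, with
$$\sigma_1=2\int_0^1\frac{2c^2\,dc}{1+c^2}=4-\pi,\qquad\sigma_2=\int_0^12c\,(c+1/c)\,dc=\frac83.\tag{19}$$
It follows that the integrals
$$J_m=\int_0^\infty\Big\{\big\langle\chi\,[\Delta^*_m-\Phi_m(K')]\big\rangle_0-m\ln\tau-\frac{\sigma_m}\tau\Theta(\tau-1)\Big\}\,d\tau\tag{20}$$
converge, where $\Theta$ is the unit step function.

In $\langle\Psi_m\rangle$ we may replace $w$ by $\epsilon\chi e^{-\epsilon\tau}$, with an error $O(\epsilon^2L)$. For $\tau\le6$ this is clear. For $\tau>6$, Eq. (16) allows us to average over the azimuth first, and what remains has mean absolute value $O(1/\tau)$.

Finally, $\int_1^\infty e^{-\epsilon\tau}d\tau/\tau=\ell+O(\epsilon)$. Adding the three terms gives
$$\langle\Delta_m^*\rangle=m\ell+\varphi_m+\epsilon\big[(mG+\sigma_m)\ell-m(G+\tfrac43)+J_m\big]+O(\epsilon^{3/2}).\tag{21}$$
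Granted Eq. (15), multiplication by $\nu$ yields Eqs. (2) and (3), with
$$B_m=\frac43\varphi_m-m\Big(\frac{16}3-\frac{512}{45\pi}\Big)+J_m.\tag{22}$$

## IV. The Distribution of Collision Sequences

Let $\eta\le1/100$ be a small positive constant, to be fixed in Section VI B, and put
$$N=\lceil\epsilon^{-\eta/4}\rceil,\qquad T=N^4,\qquad k=\lfloor N/L^3\rfloor.$$
We compare the trajectory with a random flight that retains only direct recollisions. A comparison of this kind is used for the Poisson gas in Ref. [6].

### A. The reference process

Let $Q$ be the probability measure under which the parameters $(\tau,b)$ of $j\le N$ successive new spheres are independent, each with density $\epsilon e^{-\epsilon\tau}/\pi$. From these parameters we construct a path.

If $\tau\le T$, we call the flight short and say that the new sphere forms a *pair* with the preceding one. The particle then bounces between these two spheres until it escapes, and the next flight is laid off from there. All other recollisions are ignored.

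An *encounter* is either a collision with an unpaired sphere or the whole passage through a pair. The flights between encounters are *connecting flights*. Their lines, together with the line on which the particle leaves the last encounter, are *connecting lines*.

A sequence is *clean* if the following three conditions hold.

(a) There is at most one short flight, the passage through the pair has at most $k$ collisions, and all flights are shorter than $L^2/\epsilon$.

(b) The smallest sine $s$ of the angle between two connecting lines is at least $\epsilon^{2/3}$.

(c) Every connecting flight is longer than $\rho$. Every connecting line stays farther than $\rho$ from the centers of all encounters not adjacent to it. Here $\rho=10$ if there is no pair, and $\rho=10T$ if there is one.

A short flight occurs with $Q$-probability at most $N\epsilon T$, and two occur with probability at most $(N\epsilon T)^2$. We claim that
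$$Q\big(\text{(a) holds, but (b) or (c) fails}\big)\le C\epsilon/N^2.\tag{23}$$

Without a pair, the flight vectors $y$ are independent and isotropic, with density at most $\epsilon|y|^{-2}$ on $|y|>T$. So (b) fails with probability at most $CN^2\epsilon^{4/3}$. Between an encounter and a non-adjacent line there is at least one flight. With all other flights fixed, a violation of (c) confines its vector to a cylinder of radius 11, which has probability at most $C\epsilon/T$. Summing gives $CN^2\epsilon/T=C\epsilon/N^2$.

With a pair, the same bound for (b) holds except for the two lines adjacent to the pair. For these, fix the incoming direction and the two centers, whose relative position ranges over a volume $CT^3$. For each number of collisions, the map from impact parameter to outgoing direction is one-to-one (Appendix A) and has Jacobian $\det M\ge4$. These two lines therefore violate (b) with probability at most $CN\epsilon T^3k\,\epsilon^{4/3}$.

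If there is a pair and (b) holds, a violation of (c) confines the length of one connecting flight to an interval of size $CT\epsilon^{-2/3}$. These lengths are independent of all other parameters. The total probability is at most $N\epsilon T\cdot CN^2T\epsilon^{1/3}$, and Eq. (23) follows.

We also say that two non-consecutive connecting flights *cross* if they come within distance 10 of each other. Fix their directions, and let $y$ be an intermediate flight vector that is not adjacent to a pair. A crossing confines the component of $y$ along the common normal to an interval of length 20. This component has density at most $\frac\epsilon2\int_{|x|}^\infty e^{-\epsilon\tau}d\tau/\tau$. Hence
$$\text{the conditional probability of a given crossing is at most }C\epsilon L.\tag{24}$$

### B. Comparison with the Lorentz gas

By Eq. (6), a geometrically possible sequence has density
$$\varrho=(z/n)^{j+1}\,V(E)\,e^{\epsilon\sum\tau}$$
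with respect to $Q$. Two unit cylinders whose axes make an angle with sine $s$ overlap in a volume at most $C/s$. Under (a), therefore, $|E|=\pi\sum\tau+O(N^2/s+kT)$, and Eq. (4) gives
$$|\ln\varrho|\le C\epsilon N^5/s.\tag{25}$$

By (c), a clean sequence without a pair is always possible. A clean sequence with a pair is possible exactly when the two spheres do not overlap and the second does not block the incoming ray. The latter condition is absent if the pair is the initial encounter. Neither condition is affected by pivots at connecting flights.

We now show that *the true trajectory, up to its $N$-th new sphere, is clean except with negligible probability*. We first discard three events concerning the first $2N$ flights:

- Some flight is longer than $L^2/\epsilon$. This has probability at most $CNe^{-L^2/2}$.
- Some flight of length at most $T$ has a third center within distance $10T$. This has probability at most $CN\epsilon^2T^4$.
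- One of the collisions $0,\dots,N$ begins a series of more than $k$ collisions with only two spheres. This is negligible by Appendix A.

On what remains, consider the first $j$ for which the sequence is not clean. The preceding sequence is clean, so the particle follows the constructed path until it meets sphere $j$ on the last connecting line. All connecting flights up to that point satisfy (b), and the estimate leading to Eq. (25) gives $\varrho\le2$. The failure is either a second short flight or the event in Eq. (23). Summing over $j\le N$, we obtain a probability at most $C\epsilon/N$.

### C. Invariance under pivots

From now on the overbar refers to pivots at all connecting flights. We show that, uniformly over functions $F$ of the sequence with $|F|\le1$,
$$\langle(F-\overline F)\,1_{\rm clean}\rangle\ \text{ is negligible.}\tag{26}$$

Pivots preserve $Q$ and condition (a). It is therefore enough to bound the $Q$-integral of the absolute change of $\varrho1_{\rm clean}$ under any fixed set of pivots. By Eq. (23) we may assume that both the sequence and its image are clean. There are three cases.

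If there is a pair, Eq. (25) bounds the contribution by $N\epsilon T\cdot CN^5\epsilon^{1/3}$.

Suppose there is no pair, but the sequence or its image has a crossing. The integral of $s^{-2}$ over $s\ge\epsilon^{2/3}$ is at most $CN^2L$. By Eqs. (24) and (25) and the Schwarz inequality, the contribution is at most $C\epsilon^{3/2}N^7L$.

Suppose finally that there is neither a pair nor a crossing. Then the pieces of $E$ that meet any one ball of radius 2 all belong to a single corner, consisting of one ball and its adjacent cylinders. So $|E|$ and $\Pi(E)$ are sums of their values for the corners, minus their values for the cylinders. These depend only on the $\tau_l$ and $c_l$, which pivots do not change. By Eq. (4) the change in $\varrho$ is $O(\epsilon^2NL^2)$.

All three contributions are negligible, which proves Eq. (26).

## V. Reduction to Two Scatterers

We next compare $\Delta_{0,N}$ with the value of $\Delta^*$ for flight $N$. We restrict ourselves to clean sequences in which $c_0,\dots,c_N\ge\epsilon^{2/3}$. If there is a pair, we also require all connecting flights to be longer than $\epsilon^{-5/6}$. These two extra conditions are invariant under pivots. They fail with probability at most $CN\epsilon^{4/3}+CN^2T\epsilon^{7/6}$.

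If flight $N$ joins the two spheres of the pair, let $i$ be the first collision with the pair. Otherwise let $i=N-1$. In the first case $\Delta_{i,N}=\Delta^*$. In the second case the same holds unless the backward ray from collision $N-1$ meets the sphere of collision $N$. That has probability at most $C\epsilon\int_T^\infty\tau^{-2}d\tau$, which is negligible.

The difference $F=\Delta_{0,N}-\Delta_{i,N}$ is $O(L)$, so by Eq. (26) we may replace it by $\overline F$.

If there is a pair, we apply Eq. (13) at flight $i$ in the first case and at flight $N$ in the second. The terms involving the earlier collisions cancel, leaving $\overline F=O(\epsilon^{1/6})$. A pair has probability at most $CN\epsilon T$, so this contribution is negligible.

If there is no pair, every flight is pivoted. The increments for $m=2$ are given by Eq. (7), and the averaged increments for $m=1$ by its scalar version. In either case the two increments differ only in that $R_{N-1}$ is replaced by $S_{N-1}$. Eq. (7) gives $\|S_{N-1}-R_{N-1}\|\le\|S_{N-1}\|^2/\tau_{N-1}$, so
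$$|\overline F|\le\frac C{c_{N-1}^2\tau_{N-1}\tau_N}.$$
With the above restrictions, the $Q$-integral of this bound is $O(\epsilon^2L^3)$. We conclude that
$$\langle\Delta_{0,N}\rangle-\langle\Delta^*\rangle\ \text{ is negligible.}\tag{27}$$

## VI. The Limit of Infinite Time

It remains to show that collisions more than $N$ steps in the past do not matter. The danger is that the direction of the velocity deviation, which depends on the whole past, might be aligned with the less unstable direction of the next $N$ collisions. We cannot exclude this by averaging over fresh scatterers, since the particle may have explored the region before.

Instead we fix the scatterers and use the randomness of the initial impact parameter. For finite times this point of view is that of Boldrighini, Bunimovich and Sinai [5]. Our way of following a nearly constant direction field along expanding wave fronts is adapted from smooth hyperbolic dynamics [13].

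### A. Rare collisions

Put $\delta=\epsilon^{1/10}$. Divide the sphere of velocities into convex cells of diameter of order $\delta$ and area of order $\delta^2$, by projecting a square grid on a cube. Let $d_l$ be the distance from $v_{l-1}$ to the boundary of its cell. Let $g_l$ be the distance from flight $l$ to the nearest sphere other than the two it joins. Define
$$X_l=\ln\max\Big\{\frac1{c_{l-1}},\ \frac1{c_l},\ \epsilon\tau_l,\ \frac1{\epsilon\tau_l},\ \frac1{g_l},\ \frac\delta{d_l}\Big\}.$$

Given the flight, the probability that $g_l<t\le1$ is at most $C\epsilon t(1+\tau_l)$. Together with the distributions of $c$, $\tau$ and $v$, this gives $P(X_l>x)\le Ce^{-x/2}$.

Call flight $l$ *bad* if $X_l>\eta L/2$. Call a block of $N$ consecutive flights *orderly* if all its $X_l$ are at most $10L$ and at most $N/L^2$ of its flights are bad. We claim that *a given block is orderly except with negligible probability*.

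The first requirement fails with probability at most $CN\epsilon^5$. For the second, we may assume that the block belongs to a clean sequence. Mark a connecting flight if $|\ln\epsilon\tau|>\eta L/2$, if $d<\delta\epsilon^{\eta/2}$, if $c<\epsilon^{\eta/2}$ at its start, or if it crosses an earlier flight.

Leave aside the bounded number of connecting flights next to the pair. Under $Q$, any other flight is marked with probability at most $C\epsilon^{\eta/2}$, conditionally on the pair and on all flights before its predecessor. Here we have used Eq. (24). Treating even and odd flights separately, we find that more than $L$ marks have probability at most $(CN\epsilon^{\eta/2})^{L/3}$.

Given the sequence, the probability of finding more than $L$ further spheres within $\epsilon^{\eta/2}$ of the path is at most $(CNL^2\epsilon^{\eta/2})^L$. Each such sphere is close to at most two unmarked connecting flights. By (c), the spheres of the sequence itself can make $g_l$ small only within or next to the pair. So there are at most $k+CL\le N/L^2$ bad flights, and the claim follows.

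We now call $j$ *tempered* if
$$X_{j-i}+\dots+X_j\le\eta(i+1)L\qquad\text{for all }i\ge0.\tag{28}$$
Then, except with negligible probability,
$$\text{a given block contains at most }40N/(\eta L^2)\text{ untempered indices.}\tag{29}$$

To see this, number the blocks backwards from the given one. Let $W_r$ be the mean of $X$ over block $r$ if that block is not orderly, and zero otherwise. Then $\langle W_0\rangle$ is negligible. By the maximal ergodic inequality, with probability at least $1-\langle W_0\rangle$ we have $W_0+\dots+W_{r-1}\le r$ for all $r$. We assume this, and also that blocks 0 and 1 are orderly.

Let $\tilde X_l=X_l$ for bad flights and $\tilde X_l=0$ otherwise. An untempered index is the right end of an interval on which the mean of $\tilde X$ exceeds $\eta L/2$. On intervals longer than $N$ that end in block 0, this mean is at most 6. The relevant intervals therefore lie in blocks 0 and 1, where $\sum\tilde X_l\le20N/L$. Working from the right, we cover the untempered indices by disjoint intervals of this kind, and obtain Eq. (29).

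### B. Wave fronts

Choose an independent uniform transverse unit vector $\xi$, and let $\xi_j$ be the unit vector along $M_{0,j}\xi$. In the rest of this section $A_j$ and $R_j$ refer to the pencil started at collision 0.

Let $\mathcal F_j$ be the information consisting of all scatterer positions, the initial incoming velocity, $\xi$, the spheres hit in collisions $0,\dots,j$, and the cells of $v_0,\dots,v_j$. Given $\mathcal F_j$, the impact parameter $b_0$ is uniform on a subset $U_j$ of the disk. We prove the following.

*If $j$ is tempered for some trajectory in $U_j$, then $b_0\mapsto v_j$ maps $U_j$ one-to-one onto a whole cell. On $U_j$ the quantities $x_j$, $b_j$, $\xi_{j-1}$, $\xi_j$ and $\ln\det M_{0,j}$ vary by at most $\epsilon^{1/15}$, while $c_j$ and $\tau_j$ stay within a factor 2 of their values on that trajectory.*

The map is one-to-one by Appendix A, and its derivative $M_{0,j}$ is invertible. Move $v_j$ in unit time, with speed at most $C\delta$, to any other point of the cell. Follow the corresponding trajectory for as long as all the $c_l$, $\tau_l$, $g_l$ and $d_l$ between collisions 0 and $j$ stay within a factor 2 of their original values. A dot denotes the derivative along this motion.

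For a quantity belonging to $l=j-i$, write $O_i$ for a bound of the form
$$\delta\,\epsilon^{\,i-C\eta(i+1)},$$
with $C$ independent of $\eta$, $i$ and $j$. By Eq. (28), a bound of this form survives multiplication by $C^{i+1}e^{C(X_l+\dots+X_j)}$.

Eq. (8) gives $\|A_l^{-1}\|\le C\epsilon e^{2X_l}$ and $\|A_l\|\|A_l^{-1}\|\le Ce^{CX_l}$. From $p_{l-1}=A_l^{-1}p_l$ we obtain $\dot v_l=O_i$. Then $|\dot x_l|\le|R_lp_l|/c_l=O_i$. The frame turns at a rate at most $C\sum_{h\le l}|\dot x_h|=O_i$. Hence $\dot b_l$, $\dot c_l$, $\dot\tau_l$, $\dot g_l$ and $\dot K_l$ are $O_i$, while $\dot d_l$ is $O_{i+1}$.

For small $\eta$ these changes are much smaller than the lower bounds on $c_l$, $\tau_l$, $g_l$ and $d_l$ supplied by Eq. (28). The factor 2 is never reached. The motion can therefore be completed without changing the spheres hit or the earlier cells.

Differentiating Eq. (7) gives
$$\dot R_l=-R_l\dot K_lR_l+(A_l^{-1})^t(\dot\tau_l+\dot R_{l-1})A_l^{-1},$$
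$$\dot A_lA_l^{-1}=\dot K_lR_l+K_l(\dot\tau_l+\dot R_{l-1})A_l^{-1}.$$
Iterating the first equation and summing a geometric series shows that both expressions are $O_i$. With $A_0=K_0$, we obtain
$$\|\dot M_{0,j}M_{0,j}^{-1}\|\le\sum_{l\le j}\|\dot A_lA_l^{-1}\|\prod_{h=l+1}^j\|A_h\|\|A_h^{-1}\|\le\sum_{i\ge0}\delta\,\epsilon^{\,i-C\eta(i+1)}.$$
The same bound holds for $M_{0,j-1}$. We now fix $\eta$ so that $C\eta<1/40$ for all the constants above. The last sum is then $o(\epsilon^{1/15})$, and the statement follows.

### C. Loss of memory

Put
$$D_l=\ln|A_l\xi_{l-1}|-\tfrac12\ln\det A_l,$$
$$f(b,\xi)=\ln\frac{|K\xi|}2=\frac12\ln\Big[c^2+(b\cdot\xi)^2\,\frac{1+c^2}{c^2}\Big].\tag{30}$$
Let $Z_l=f(b_l,\xi_{l-1})$ if $\tau_l\ge\epsilon^{-3/4}$ and $c_l\ge\epsilon$, and let $Z_l=L$ otherwise. Since $|f|\le\ln(1/c)$, we have $|Z_l|\le L$. For uniform $b$, the mean of $f$ is $\ln2-\frac12>0.19$.

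In Appendix B we show that, except with probability $O(\epsilon^{10})$, the scatterers around the sphere of a given collision have the following property.

(E) Take any cell and any family of rays leaving this sphere, one for each direction in the cell, each carrying a transverse unit vector. If the starting points and the unit vectors vary by at most $\epsilon^{1/15}$, then the average over the cell of $Z$ for the next collision is at least $1/8$.

Suppose $l-1$ is tempered and (E) holds at that collision. By Section VI B, the conditional density of $v_{l-1}$ on its cell is uniform up to a factor $1+O(\epsilon^{1/15})$. Hence $\langle Z_l|\mathcal F_{l-1}\rangle\ge1/9$.

If $l$ is tempered, then $Z_l$ varies by $o(1)$ on $U_l$, and $D_l=Z_l+o(1)$ by Eq. (7). Hence $\langle Z_l|\mathcal F_l\rangle=D_l+o(1)$.

The differences $\langle Z_l|\mathcal F_l\rangle-\langle Z_l|\mathcal F_{l-1}\rangle$ are martingale differences bounded by $2L$. By Azuma's inequality, their sum over a block is below $-N/100$ with probability at most $e^{-N/(CL^2)}$. In an orderly block each untempered index costs at most $CL$, and by Eq. (29) the total cost is $o(N)$. Therefore, uniformly in $i\ge1$,
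$$D_i+\dots+D_{i+N-1}\ge N/20\quad\text{except with negligible probability.}\tag{31}$$

Let $j=i+N$. Assume that this inequality holds, that the block is orderly, and that $X_j\le10L$. We mark with a tilde the matrices of the pencil started at collision $i$. Eq. (7) gives
$$R_l-\tilde R_l=(A_l^{-1})^t(R_{l-1}-\tilde R_{l-1})\tilde A_l^{-1}.$$
Together with Eq. (8), this implies $\|A_j-\tilde A_j\|\le\epsilon^{N/2}$.

By Eq. (9), $A_{j-1}\cdots A_i=M_{i,j-1}(\tau_i+R_{i-1}+R')$. The last factor and its inverse have norms at most $\epsilon^{-C}$. Normalize $M_{i,j-1}$ to unit determinant. By Eq. (31), it maps some unit vector to a multiple of $\xi_{j-1}$ of length at least $e^{N/25}$.

Up to a relative error $O(e^{-2N/25})$, the matrix $M_{i,j-1}$ is therefore of rank one, with range along $\xi_{j-1}$. Consequently $\Delta_{i,j}$ equals $\ln|A_j\xi_{j-1}|$ for $m=1$, and $\ln\det A_j$ for $m=2$, with errors $O(e^{-N/20})$.

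The means of these two quantities are the values of $\langle\Delta_{0,j}\rangle$ for $m=1$ and $m=2$, because $\Phi_1(M)$ is the mean of $\ln|M\xi|$. Both quantities also obey the bound in Eq. (11). By stationarity $\langle\Delta_{i,j}\rangle=\langle\Delta_{0,N}\rangle$. Thus $\langle\Delta_{0,j}\rangle-\langle\Delta_{0,N}\rangle$ is negligible, uniformly in $j>N$.

By Eq. (10), $\Lambda_m$ is the limit of the arithmetic means of $\langle\Delta_{0,j}\rangle$. With Eq. (27) this proves Eq. (15), and hence Eqs. (2) and (3).

## VII. Discussion

The results are collected in Table I. The first two columns of coefficients agree with Ref. [2], and the last two are new.

**Table I.** Coefficients of the density expansion, in units of $v/a$.

| Quantity | $\epsilon\ell$ | $\epsilon$ | $\epsilon^2\ell$ | $\epsilon^2$ |
|---|---|---|---|---|
| $\lambda_{\max}$ | 1 | $2\ln2-\frac12$ | 2.570 | $B_1$ |
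| $\lambda_{\min}$ | 1 | $\frac12$ | 3.520 | $B_2-B_1$ |
| $h_{KS}$ | 2 | $2\ln2$ | 6.090 | $B_2$ |

The coefficient of $\epsilon^2\ell$ has three sources, the same ones that Kruis, Panja and van Beijeren identified in two dimensions [4]. Excluded volume raises the collision frequency and contributes $4/3$ to each exponent. The non-overlap condition distorts the distribution of free paths and contributes $G$ to each. The finite radius of curvature at the two ends of a flight contributes $4-\pi$ to the larger exponent and $\pi-4/3$ to the smaller.

Only the last effect distinguishes the two exponents. Their difference is
$$\frac av(\lambda_{\max}-\lambda_{\min})=(2\ln2-1)\,\epsilon-\Big(2\pi-\frac{16}3\Big)\epsilon^2\ln\frac1\epsilon+O(\epsilon^2).$$
The two mean exponents are thus distinct at every sufficiently small density. The gap contains no logarithm at first order, but acquires one at second order, and this term narrows it.

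We end with three remarks.

1) The constants $J_m$ are four dimensional integrals, over $\tau$, $c$, $c'$ and the relative azimuth. They include all repeated collisions between two spheres. We have not found closed forms for them or evaluated them numerically. The exponent $\kappa$ produced by the proof is very small, and we have not tried to improve it.

2) The identity (i) of Section II C holds for flights of any length. In the random flight model with independent collisions, the largest exponent is therefore exactly that of a scalar recursion, at every density.

3) That identity uses the fact that the transverse space is a plane. Second order terms for the individual exponents in more than three dimensions would require a replacement for it.

## Appendix A: Two Properties of the Collision Dynamics

We first show that a trajectory is determined by the spheres it hits, in order, and by its initial and final velocities. This is known for convex obstacles [14], and for spheres the proof is short.

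Consider two such trajectories, and let $\delta x_l$ and $\delta v_l$ be their finite differences. The velocity changes by $2c_l$ times the unit normal at collision $l$, and $\delta x_l$ is the difference of the two normals. Hence
$$\sum_l\delta x_l\cdot(\delta v_l-\delta v_{l-1})=\sum_l(c_l+c_l')\,|\delta x_l|^2.$$
Summation by parts produces no boundary terms and turns the left side into $-\frac12\sum_l(\tau_l+\tau_l')|\delta v_{l-1}|^2$. Both sides must therefore vanish, and the trajectories coincide.

We next bound the probability of a long series of collisions with two spheres. Let $y$ and $u$ be the parts of the position and velocity perpendicular to the line of centers. The product $y\cdot u$ increases by $\tau|u|^2$ during a flight and by $2c|y|^2$ in a collision. At collisions $|y\cdot u|\le1$. Hence $\sum\tau|u|^2\le2$ over the series.

Put $t=2k^{-1/3}$. At most $k/4$ flights of the series have both $\tau\ge t$ and $|u|\ge t$. If the series has more than $k$ collisions, then at least $k/2$ of its first $k$ flights are followed by a return to the previous sphere and have $\tau<t$ or $|u|<t$.

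In the notation of Section III, $|u|\ge|b-b'|/(\tau+2)$. A return has probability $O(\tau^{-2})$. A given flight is therefore of this kind with probability at most
$$C\epsilon\Big[t+\int_0^\infty\min\{\tau^{-2},\,t^2(\tau+2)^2\}\,d\tau\Big]\le C\epsilon\,t^{1/2}.$$
By Markov's inequality, the first $2N$ flights include $k/2$ such flights with probability at most $C(N/k)\,\epsilon\,k^{-1/6}$. This is negligible.

## Appendix B: The Distribution of Impact Parameters in a Fixed Configuration

Here we prove property (E). Put $\delta'=3\epsilon^{1/15}$. In any family of rays allowed in (E), all starting points lie within $\delta'$ of a single point $x^*$, and all unit vectors lie within $\delta'$ of a single unit vector $\xi^*$. We can take $x^*$ and $\xi^*$ from fixed finite sets. The number of choices of the cell, $x^*$ and $\xi^*$ is bounded by a power of $1/\epsilon$, so it suffices to treat one choice with an error smaller than every power of $\epsilon$.

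For $v$ in the cell, consider the cylinder of radius $1+\delta'$ around the ray $x^*+rv$, $r>\epsilon^{-1/2}$. Let $y$ be the first center in it. Denote its axial coordinate by $r$ and its transverse displacement by $-b^*$.

Call $v$ *regular* if $r<\epsilon^{-2}$, if $|b^*|^2\le1-\epsilon^{1/30}$, and if no other center lies within distance 3 of $y$. Put $F(v)=f(b^*,\xi^*)$ for regular $v$, using the last expression in Eq. (30). Put $F(v)=-L$ otherwise.

For the actual ray with direction $v$ we have $Z\ge F(v)-o(1)$. This is trivial if $v$ is not regular. If $v$ is regular, there are two possibilities. The ray may hit a sphere within distance $\epsilon^{-1/2}+2$, and then $Z=L$. Otherwise it hits the sphere at $y$, with impact parameter $b^*+O(\delta')$. The inequality then follows because the derivatives of $f$ are $O(c^{-2})=O(\epsilon^{-1/30})$.

The value $F(v)$ depends only on the centers in the tube of points within distance 5 of the segment $\epsilon^{-1/2}\le r\le\epsilon^{-2}$. Condition on all centers outside this tube. Given that the inner cylinder is empty up to some $r$, the density of centers on its next cross section lies between $z(1-Cz)$ and $z$.

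It follows that $b^*$ is uniform on its disk up to a factor $1+O(\epsilon)$, and that $v$ is regular with probability $1-O(\epsilon^{1/30})$. The conditional mean of $F(v)$ is therefore $\ln2-\frac12+o(1)$.

Take $h=\lceil\epsilon^{-1/10}\rceil$ directions whose tubes are disjoint. By Azuma's inequality, the arithmetic mean of $F$ over these directions is below $1/6$ with probability at most $e^{-h/(CL^2)}$.

Now choose the $h$ directions independently and uniformly in the cell. Their tubes are disjoint with probability $1-O(h^2\epsilon/\delta^2)=1-o(1)$. For every fixed configuration, Chebyshev's inequality shows that their arithmetic mean is within $1/100$ of the cell average of $F$ with probability $1-o(1)$.

Hence the configurations in which the cell average of $F$ is below $1/7$ have probability at most $2e^{-h/(CL^2)}$. Summing over the choices of the cell, $x^*$ and $\xi^*$ proves (E).
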